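\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathcal N}}

\begin{document}

\title{Uncrossing Small Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of edge-cuts is \emph{laminar} if no two of its members cross. Klein, Olver and Yeoh conjectured that in a graph with $t$ edge-disjoint spanning trees, the cuts with at most $(2-\eps)t$ edges can be divided into a number of laminar families which depends only on $\eps$. They proved a statement of this kind for graphs whose edge-connectivity is close to the bound on the cuts. We prove the conjecture with $O(\eps^{-6})$ families, and we show that the same bound holds when spanning trees are replaced by Steiner trees.
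\end{abstract}

\section{Introduction}

All graphs considered here are finite, and they may have parallel edges. The classical test for a graph to have many disjoint spanning trees also restricts the way its small cuts can overlap, and we need a little notation to say how. For $U \subseteq V(G)$ we write $\delta(U)$ for the set of edges with exactly one end in $U$. We fix a \emph{root} vertex $r$ and name each cut by its side which does not contain $r$. Two such sets $S$ and $S'$ \emph{cross} if $S \cap S'$, $S \setminus S'$ and $S' \setminus S$ are all nonempty, and a family of sets is \emph{laminar} if no two of its members cross.

\begin{theorem}[Nash-Williams \cite{NW}; Tutte \cite{Tu}]\label{nwt}
A graph has $t$ edge-disjoint spanning trees exactly when, for each partition ${\mathcal P}$ of its vertices, at least $t(|{\mathcal P}|-1)$ edges join distinct blocks of ${\mathcal P}$.
\end{theorem}

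Two crossing cuts divide the vertices into four blocks, and every edge between distinct blocks lies in one of the two cuts. So the easy half of this theorem has the following consequence.

\begin{corollary}[see Klein, Olver and Yeoh \cite{KOY}]
In a graph with $t$ edge-disjoint spanning trees, the cuts with fewer than $3t/2$ edges form a laminar family.
\end{corollary}

Cuts of size $3t/2$ and above may cross. The conjecture which concerns us asserts that a bounded number of laminar families will do, so long as we stay away from $2t$.

\begin{conjecture}[Klein, Olver and Yeoh {\cite[Conjecture 1.2]{KOY}}]\label{conj}
There is a function $f$ so that for every $\eps > 0$ and every graph with $t$ edge-disjoint spanning trees, the cuts with at most $(2-\eps)t$ edges can be partitioned into $f(\eps)$ laminar families.
\end{conjecture}

This question arose from a problem of Pritchard \cite{Pr}, who asked for a spanning tree whose deletion lowers the edge-connectivity of a $k$-edge-connected graph by only $o(k)$. Such a tree is provided by the recent proof of the strong thin tree conjecture \cite{OAI}, which we shall not use. Klein, Olver and Yeoh gave an elementary solution, based on the theorem of Klein and Olver \cite{KO} that a spanning tree can be chosen sparse on all cuts of a given laminar family. Their main structural result is the following partial form of Conjecture \ref{conj}: if $0 < \eps < 4/5$ and the graph is also $(2-\eps)t$-edge-connected, then the cuts with fewer than $(2 - \frac{3}{4}\eps)t$ edges can be partitioned into $13\eps^{-2}$ laminar families. The connectivity assumption forces them to raise the connectivity in stages, and they observe that the conjecture would let them find the tree in one step.

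Our main theorem proves the conjecture with a polynomial bound, and in a more general setting. For a set $T \subseteq V(G)$ of \emph{terminals}, a $T$-\emph{Steiner tree} is a tree in $G$ which contains $T$. We always take $r \in T$, and if a set $U \subseteq V(G) \setminus \{r\}$ meets $T$, then we call $U \cap T$ the \emph{trace} of the cut $\delta(U)$. Conjecture \ref{conj} is the case $T = V(G)$ of the next result (when $\eps > 1$ there are no cuts to consider).

\begin{theorem}\label{main_thm}
Let $0 < \eps \le 1$ and let $G$ have $t$ edge-disjoint $T$-Steiner trees. Then the traces of the cuts with at most $(2-\eps)t$ edges can be partitioned into at most $1728\,\eps^{-6}$ laminar families.
\end{theorem}

To see that polynomial growth is necessary, let $m = \lfloor 1/\eps \rfloor \ge 2$, take a cycle of length $2m$, and replace every edge by $2m-1$ parallel edges. This graph decomposes into $t = 2m$ Hamilton paths. The $m$ cuts which divide the cycle into two equal arcs are pairwise crossing, and each has $(2 - \frac{1}{m})t \le (2-\eps)t$ edges. So $\lfloor 1/\eps \rfloor$ families may be needed, and no bound is possible for cuts of size less than $2t$.

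A cut with at most $(2-\eps)t$ edges meets at least $\eps t$ of the trees in a single edge. It turns out that this property suffices for much larger cuts as well, although our bound is then weaker.

\begin{theorem}\label{large_thm}
Let $0 < \eps \le 1 \le b$ and let $F_1, \ldots, F_t$ be edge-disjoint $T$-Steiner trees in $G$. Consider the cuts which have at most $bt$ edges and meet at least $\eps t$ of these trees in exactly one edge. Their traces can be partitioned into at most $1728\,\eps^{-6}\,2^{8b/\eps}$ laminar families.
\end{theorem}

Some limit on the size of the cuts is needed here. Fix $\eps < 1/2$ and let $a = \lceil \eps t \rceil$. Take as vertices the root, a vertex $v_A$ for each $a$-element set $A \subseteq \{1,\ldots,t\}$, and a vertex $v_{\{A,B\}}$ for each pair of disjoint such sets. Let $S_A$ consist of $v_A$ and all of the vertices $v_{\{A,B\}}$. For each $i$ the sets $S_A$ with $i \in A$ are pairwise disjoint, so we can build a spanning tree $F_i$, using new edges, which has just one edge leaving each of them. Since $S_A$ and $S_B$ cross whenever $A \cap B = \emptyset$, Lov\'asz's theorem on Kneser graphs \cite{Lo} shows that at least $t - 2a + 2$ laminar families are required when $t \ge 2a$, and this tends to infinity with $t$.

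\section{Proof Discussion}

Our argument combines ideas from the work of Klein, Olver and Yeoh with an averaging and rounding step. In this section we describe these ingredients and the use we make of them, assuming for simplicity that $T = V(G)$. Borrowing two terms from the literature on the travelling salesman problem, we call a cut \emph{narrow} \cite{AKS} if it has at most $(2-\eps)t$ edges, and \emph{lonely} \cite{SvZ} in a tree if it has exactly one edge of that tree.

The starting point of \cite{KOY} is that the lonely cuts of a tree are laminar, while every narrow cut is lonely in at least $\eps t$ trees. Hence the graph of crossings between narrow cuts has small cliques. To colour it, they use their connectivity assumption in either of two ways. One is to invoke the polygon representation of near-minimum cuts \cite{Be} and a theorem on colouring circle graphs \cite{DM}. The other is to bound the number of narrow cuts crossing a given one, by studying how it divides the layers of a chain.

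As they point out, this number is unbounded in general. For instance, take a long cycle, give two edges which are far apart multiplicity $t/2$, and give all other edges multiplicity $t$. This graph has $t$ disjoint spanning trees. Cutting one thin position and one thick position gives a cut of size $3t/2$, and many pairs of these cuts cross. However, they lie in a few chains, which suggests that we should colour chains instead of single cuts. Our chains will come from \emph{pivots}. A pivot of a narrow cut is a proper part of one of its two sides which is joined to the rest of that side by at most $(1 - \eps/2)t$ edges. In the example the two arcs between the thin positions are pivots. We show that each narrow cut has $O(1/\eps)$ pivots, that crossing cuts have a common pivot, and that the cuts with a given pivot lie in few chains.

The remaining difficulty is that each cut must be assigned to just one of its pivots. We need to do this so that no pivot is overloaded, in the sense that the cuts which have it as a pivot are assigned to only a few different places. A similar difficulty arises in the work of DeVos, McDonald and Pivotto \cite{DMP}. In order to pack Steiner trees, they must choose a basis of a matroid without using too many edges at any terminal. They first obtain the required bounds for a fractional basis (a convex combination of incidence vectors of bases), where they can work with inequalities for partitions, and afterwards they round it by means of the following theorem.

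\begin{theorem}[Kir\'aly, Lau and Singh \cite{KLS}]\label{kls}
Suppose that $y$ is a fractional basis of a matroid, and that ${\mathcal A}$ is a family of subsets of the ground set which covers no element more than $d$ times. Then some basis $B$ has $|B \cap A| \le \lceil y(A) \rceil + d - 1$ for all $A \in {\mathcal A}$.
\end{theorem}

Our proof has a similar outline. The trees are averaged, and a partition inequality for the average bounds the number of pivots. Each tree then solves our load problem for its own lonely cuts, by the familiar argument which shows that intersection graphs of subtrees are chordal \cite{Ga}. These partial solutions need not agree, but their average is a fractional basis with small loads, and Theorem \ref{kls} makes it integral. Our matroid is much simpler than the one in \cite{DMP}, and for it the rounding could also be done with Hakimi's orientation theorem \cite{Ha}.

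\section{Preliminaries on Trees and Cuts}\label{prelim}

For the rest of the paper we fix $0 < \eps \le 1$ and edge-disjoint $T$-Steiner trees $F_1, \ldots, F_t$, and the word \emph{tree} refers to one of these. Delete all edges and vertices which lie in no tree, and give each tree a private copy of each of its non-terminal vertices. Every cut of the original graph yields a cut of the new graph with the same trace and with the same number of edges from each tree. So we may assume that $G = (V,E)$ is the union of the trees, and that distinct trees share only terminals.

Let $x$ be the average of the incidence vectors of the trees, so $x(R) = |R|/t$ for $R \subseteq E$. The partition inequality we require is the following.

\begin{observation}\label{partition}
If $R \subseteq E$ and at least $a$ components of $G - R$ contain terminals, then $x(R) \ge a-1$.
\end{observation}

\noindent{\it Proof:} Every tree connects $T$, and so has at least $a-1$ edges in $R$. \hfill$\Box$

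\bigskip

Next we choose one cut to represent each trace. For a nonempty set $S \subseteq T \setminus \{r\}$, let $\widehat{S}$ be a set of vertices with $\widehat{S} \cap T = S$ for which $|\delta(\widehat{S})|$ is minimum and, subject to this, $|\widehat{S}|$ is minimum. The non-terminals of different trees can be placed independently, so $\widehat{S}$ also minimizes the number of edges of each individual tree in a cut with trace $S$. The \emph{shores} of $S$ are the sets $S$ and $T \setminus S$, and for the shore $Z = T \setminus S$ we put $\widehat{Z} = V \setminus \widehat{S}$. When $T = V$ all of the hats may be ignored.

\begin{lemma}\label{hats}
Let $S$ and $S'$ be nonempty subsets of $T \setminus \{r\}$.
\begin{enumerate}
\item[(H1)] If $S \subseteq S'$ then $\widehat{S} \subseteq \widehat{S'}$.
\item[(H2)] If $S \cap S' = \emptyset$ then $\widehat{S} \cap \widehat{S'} = \emptyset$.
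\item[(H3)] For each tree $F$, every component of the subgraph of $F$ induced by $\widehat{S}$ contains a terminal.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} Write $U = \widehat{S}$ and $U' = \widehat{S'}$. We use the standard inequalities
\begin{align*}
|\delta(U \cap U')| + |\delta(U \cup U')| &\le |\delta(U)| + |\delta(U')|, \\
|\delta(U \setminus U')| + |\delta(U' \setminus U)| &\le |\delta(U)| + |\delta(U')|.
\end{align*}
For (H1), the two cuts on the left of the first inequality have traces $S$ and $S'$. So both are minimum for their traces, and the minimality of $|U|$ gives $U \cap U' = U$. For (H2), the second inequality gives $U \setminus U' = U$ in the same way. For (H3), the vertices of a component with no terminal belong to no other tree. Removing them from $U$ would add no edge to the cut, contrary to the choice of $U$. \hfill$\Box$

\bigskip

Each tree has at least one edge in $\delta(\widehat{S})$, and we say that $S$ is \emph{lonely} in a tree if there is exactly one. In this case $S$ is the set of terminals which that edge separates from $r$ in the tree. Therefore the sets which are lonely in any one tree form a laminar family. We call $S$ \emph{narrow} if $x(\delta(\widehat{S})) \le 2 - \eps$. If a narrow set is lonely in $\ell$ trees, then $\ell + 2(t - \ell) \le (2-\eps)t$, and this gives us the following.

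\begin{observation}\label{lonely}
Every narrow set is lonely in at least $\eps t$ trees.
\end{observation}

A \emph{split} of a shore $Z$ is a partition $\{K, Z \setminus K\}$ into two nonempty parts. It is \emph{open} in a tree $F$ if no path of $F$ with all of its vertices in $\widehat{Z}$ joins $K$ to $Z \setminus K$. We need one further fact, which limits how often a set can be cut off by an open split.

\begin{lemma}\label{exclusive}
Let $S_1, \ldots, S_j$ be pairwise disjoint nonempty subsets of $T \setminus \{r\}$. Suppose that for every $i$ the same set $K$ is a part of a split of $T \setminus S_i$ which is open in at least $\eps t/2$ trees. Then $j \le 2/\eps$.
\end{lemma}

\noindent{\it Proof:} It is enough to show that two of these splits, say the first two, cannot be open in the same tree $F$. The sets $K$, $\widehat{S}_1$ and $\widehat{S}_2$ are pairwise disjoint by (H2). Take a shortest path in $F$ from $K$ to $\widehat{S}_1 \cup \widehat{S}_2$, and assume by symmetry that it ends in $\widehat{S}_1$. By (H3) we may continue it within $\widehat{S}_1$ to a terminal of $S_1$. The resulting path avoids $\widehat{S}_2$ and joins $K$ to a terminal of $(T \setminus S_2) \setminus K$. So the second split is not open in $F$. \hfill$\Box$

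\section{Partitioning Narrow Cuts}\label{narrow}

In this section we prove Theorem \ref{main_thm}. The work is done by the following lemma, which records just those properties of pivots that we use.

\begin{lemma}\label{main_lem}
Let $p \ge 1$ and let $\N$ be a family of nonempty subsets of $T \setminus \{r\}$, each of which is lonely in at least $\eps t$ trees. Suppose that each $S \in \N$ is given at most $p$ nonempty sets called its \emph{pivots}, each of which is either contained in $S$ (an \emph{inner} pivot) or contained in $T \setminus S$ (an \emph{outer} pivot), and that the following conditions hold.
\begin{enumerate}
\item[(C1)] Any two crossing members of $\N$ have a common pivot.
\item[(C2)] If $S_1 \subseteq S_2 \subseteq S_3$ are in $\N$ and $K$ is a pivot of the same kind (inner or outer) of $S_1$ and $S_3$, then $K$ is a pivot of $S_2$.
\item[(C3)] No set is an outer pivot of more than $2/\eps$ pairwise disjoint members of $\N$.
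\end{enumerate}
Then $\N$ can be partitioned into at most $27 p^2 \eps^{-4}$ laminar families.
\end{lemma}

We first show how the main theorem follows from this.

\bigskip

\noindent{\it Proof of Theorem \ref{main_thm}:} Let $\N$ be the family of narrow sets. It contains all of the traces in question, and by Observation \ref{lonely} each member is lonely in at least $\eps t$ trees. Call a split $\{K, Z \setminus K\}$ of a shore $Z$ \emph{weak} if there is a set $R \subseteq E$ with $x(R) \le 1 - \eps/2$ which meets every path from $K$ to $Z \setminus K$ in $G[\widehat{Z}]$. We call $R$ a \emph{witness} for the split. The pivots of $S \in \N$ are the parts of the weak splits of its two shores. We verify the hypotheses of Lemma \ref{main_lem} with $p = 8/\eps$ in four steps, and this gives the stated bound.

\bigskip

\noindent{1.} Every $S \in \N$ has at most $8/\eps$ pivots.

\smallskip

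Consider $q$ weak splits of shores of $S$, and suppose that refining $\{S, T \setminus S\}$ by all of them gives a partition of $T$ into $a$ blocks. After deleting $\delta(\widehat{S})$ and a witness for each split, terminals in distinct blocks lie in distinct components. So Observation \ref{partition} implies
\begin{equation}\label{blocks}
a - 1 \le 2 - \eps + q\left(1 - \tfrac{\eps}{2}\right).
\end{equation}
This fails for $q = 2$ and $a = 5$. Hence two weak splits of the same shore never divide it into four nonempty pieces.

Now start from $\{S, T \setminus S\}$ and choose weak splits one at a time, each of which properly refines the current partition, for as long as possible. When we stop, every pivot of $S$ is a union of blocks, and $q \le a - 2$. Substituting in (\ref{blocks}) gives $a - 1 \le a - a\eps/2$, so $a \le 2/\eps$.

Let $Z$ be a shore consisting of $a'$ blocks, fix one of these blocks, and from each weak split of $Z$ take the part which avoids it. By the first paragraph these parts form a laminar family. They are nonempty unions of blocks, so there are at most $2a'$ of them. Thus the two shores have at most $2a \le 4/\eps$ weak splits in total, and each split has two parts.

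\bigskip

\noindent{2.} Condition (C1) holds.

\smallskip

Let $S, S' \in \N$ cross, so each shore of $S$ meets each shore of $S'$. For a shore $Z'$ of $S'$, the edges of $\delta(\widehat{S})$ with both ends in $\widehat{Z'}$ meet every path from $Z' \cap S$ to $Z' \setminus S$ in $G[\widehat{Z'}]$. The two choices of $Z'$ give disjoint subsets of $\delta(\widehat{S})$, so one of them has $x$-value at most $1 - \eps/2$. For this choice the split $\{Z' \cap S, Z' \setminus S\}$ is weak. By symmetry, $S$ has a shore $Z$ for which $\{Z \cap S', Z \setminus S'\}$ is weak. The set $Z \cap Z'$ is a part of both of these splits.

\bigskip

\noindent{3.} Condition (C2) holds.

\smallskip

If $K$ is an inner pivot of $S_1$ and $S_3$, then $K \subsetneq S_1 \subseteq S_2$, so $\{K, S_2 \setminus K\}$ is a split. By (H1) we have $\widehat{S}_2 \subseteq \widehat{S}_3$, so a witness for $\{K, S_3 \setminus K\}$ is also a witness for this split. If $K$ is an outer pivot of $S_1$ and $S_3$, then $K \subsetneq T \setminus S_3 \subseteq T \setminus S_2$ and $V \setminus \widehat{S}_2 \subseteq V \setminus \widehat{S}_1$. In this case we use a witness for $\{K, (T \setminus S_1) \setminus K\}$.

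\bigskip

\noindent{4.} Condition (C3) holds.

\smallskip

A witness has at most $(1 - \eps/2)t$ edges, and its split is open in every tree which avoids it. So each weak split is open in at least $\eps t/2$ trees, and Lemma \ref{exclusive} applies. \hfill$\Box$

\bigskip

For the remainder of the section we assume the hypotheses of Lemma \ref{main_lem}. For a pivot $K$, let $\N^{in}(K)$ and $\N^{out}(K)$ be the families of members of $\N$ which have $K$ as an inner and as an outer pivot, respectively. Our first goal is to cover these families by few chains.

\begin{lemma}\label{chains}
For every pivot $K$ the following hold.
\begin{enumerate}
\item[(i)] If the members of an antichain are all lonely in one tree, then at most one of them is in $\N^{in}(K)$ and at most $2/\eps$ of them are in $\N^{out}(K)$.
\item[(ii)] The family $\N^{in}(K) \cup \N^{out}(K)$ can be partitioned into at most $3\eps^{-2}$ chains, each contained in $\N^{in}(K)$ or in $\N^{out}(K)$.
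\end{enumerate}
\end{lemma}

\noindent{\it Proof:} Incomparable sets which are lonely in the same tree are disjoint. Every member of $\N^{in}(K)$ contains $K$, so (i) follows from this and (C3).

For (ii), take an antichain in $\N^{in}(K)$ or in $\N^{out}(K)$, and count the pairs consisting of a member and a tree in which it is lonely. Each member is in at least $\eps t$ pairs, so by (i) the antichain has size at most $\eps^{-1}$ in the first case and at most $2\eps^{-2}$ in the second. Dilworth's theorem \cite{Di} states that a finite poset with no antichain of size greater than $w$ can be partitioned into at most $w$ chains. So we need at most $\eps^{-1} + 2\eps^{-2} \le 3\eps^{-2}$ chains. \hfill$\Box$

\bigskip

Now define a simple graph $\Gamma$ whose vertices are the pivots, with two pivots adjacent if some member of $\N$ has both of them. The next lemma is where we pass to a fractional solution and round it.

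\begin{lemma}\label{order}
The vertices of $\Gamma$ can be ordered so that each has at most $8p\eps^{-2}$ earlier neighbours.
\end{lemma}

\noindent{\it Proof:} For each edge $e = KK'$ of $\Gamma$, fix a set $S_e \in \N$ which has both $K$ and $K'$ as pivots. Each tree in which $S_e$ is lonely will charge $e$ to one of its two ends.

Fix a tree $F$. A \emph{peak} of a pivot $K$ is a set which is maximal among the members of $\N^{in}(K)$ that are lonely in $F$, or maximal among the members of $\N^{out}(K)$ that are lonely in $F$. By Lemma \ref{chains}(i), each pivot has at most $1 + 2/\eps \le 3/\eps$ peaks. Suppose that $e = KK'$ and that $S_e$ is lonely in $F$. Then $K$ has a peak $U \supseteq S_e$ such that $K$ is a pivot of the same kind of $S_e$ and of $U$. Similarly, $K'$ has such a peak $U' \supseteq S_e$. The sets $U$ and $U'$ intersect and are both lonely in $F$, so one contains the other. Name the ends of $e$ so that $U \subseteq U'$, and let $F$ charge $e$ to $K$. Since $S_e \subseteq U \subseteq U'$, condition (C2) shows that $K'$ is a pivot of $U$. Thus the other end of every edge which $F$ charges to $K$ is a pivot of a peak of $K$. It follows that
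\begin{equation}\label{onetree}
\mbox{each tree charges at most $3p/\eps$ edges to any one pivot.}
\end{equation}

Let $M$ be the partition matroid whose elements are the pairs $(e,K)$ with $K$ an end of $e \in E(\Gamma)$, and whose bases contain exactly one pair for each edge. Define
\[ y(e,K) = \frac{\mbox{the number of trees which charge $e$ to $K$}}{\mbox{the number of trees in which $S_e$ is lonely}}. \]
For every edge $e = KK'$ we have $y(e,K) + y(e,K') = 1$, so $y$ is a fractional basis of $M$. Let $A_K$ be the set of all elements of the form $(e,K)$. Every denominator above is at least $\eps t$, so (\ref{onetree}) gives us
\[ y(A_K) \le \frac{t \cdot 3p/\eps}{\eps t} = 3p\eps^{-2}. \]
The sets $A_K$ are pairwise disjoint. Applying Theorem \ref{kls} with $d = 1$, we obtain a basis which has at most $\lceil 3p\eps^{-2} \rceil \le 4p\eps^{-2}$ elements in each $A_K$.

This basis assigns every edge of $\Gamma$ to one of its ends, with at most $4p\eps^{-2}$ edges assigned to each vertex. Therefore every nonempty subgraph of $\Gamma$ has a vertex of degree at most $8p\eps^{-2}$. We obtain the order by placing such a vertex last, deleting it, and repeating. \hfill$\Box$

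\bigskip

We now have everything needed to colour the chains.

\bigskip

\noindent{\it Proof of Lemma \ref{main_lem}:} By (C1), a member of $\N$ with no pivot crosses no other member. It can be added to any of the laminar families at the end, so we may ignore it. Order the pivots as in Lemma \ref{order}, and call the earliest pivot of $S \in \N$ its \emph{home}. For each pivot $K$, use Lemma \ref{chains}(ii) to partition the sets with home $K$ into at most $3\eps^{-2}$ nonempty chains, each contained in $\N^{in}(K)$ or in $\N^{out}(K)$. We call $K$ the home of these chains. From now on a \emph{chain} is one of the chains so obtained, and its \emph{top} is its largest member.

Say that a chain is \emph{near} a set $U \in \N$ if its home is a pivot of $U$, or is an earlier neighbour in $\Gamma$ of a pivot of $U$. The number of chains near $U$ is at most
\begin{equation}\label{near}
p \,(1 + 8p\eps^{-2}) \cdot 3\eps^{-2} \le 27p^2\eps^{-4}.
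\end{equation}
Each chain is near its own top. There are two other situations in which a chain $C'$ is near $U$.
\begin{enumerate}
\item[(a)] Some $X \in C'$ crosses $U$. In this case $X$ and $U$ have a common pivot $K$ by (C1), and the home of $X$ is either $K$ or an earlier neighbour of $K$.
\item[(b)] Some $X, X' \in C'$ satisfy $X \subseteq U \subseteq X'$. In this case the home of $C'$ is a pivot of $U$ by (C2).
\end{enumerate}

Two chains \emph{conflict} if a member of one crosses a member of the other. List the chains so that the sizes of their tops are nonincreasing. We claim that if $C'$ precedes $C$ and conflicts with it, then $C'$ is near the top of $C$. Let $U$ and $U'$ be the tops of $C$ and $C'$, and choose $S \in C$ and $X \in C'$ which cross. By (a) we may assume that neither $X$ nor $U'$ crosses $U$. Both of these sets meet $U$, since $S \subseteq U$ and $X \subseteq U'$, so each of them is comparable with $U$. We cannot have $U \subseteq X$, as then $S \subseteq X$. Hence $X \subseteq U$. Also $|U'| \ge |U|$, and so $U \subseteq U'$. Now (b) applies, and the claim is proved.

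By the claim and (\ref{near}), a chain together with all of the preceding chains which conflict with it makes up at most $27p^2\eps^{-4}$ chains. So colouring greedily along the list uses at most $27p^2\eps^{-4}$ colours and gives conflicting chains distinct colours. The union of the chains of any one colour is a laminar family, as required. \hfill$\Box$

\section{Partitioning Larger Cuts}

Theorem \ref{large_thm} is another application of Lemma \ref{main_lem}. We can no longer expect to find small witnesses, so we define weak splits directly in terms of the trees and then go through the same four steps.

\bigskip

\noindent{\it Proof of Theorem \ref{large_thm}:} Let $\N$ be the family of traces in the statement. Recall that $\widehat{S}$ minimizes the number of edges of every tree in a cut with trace $S$. So each $S \in \N$ has $|\delta(\widehat{S})| \le bt$ and is lonely in at least $\eps t$ trees. We now call a split \emph{weak} if it is open in at least $\eps t/2$ trees. As before, the pivots of $S$ are the parts of the weak splits of its shores. We verify the hypotheses of Lemma \ref{main_lem} with $p = 8 \cdot 2^{4b/\eps}/\eps$.

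\bigskip

\noindent{1.} Every $S \in \N$ has at most $p$ pivots.

\smallskip

Call a tree \emph{good} if it has at most $4b/\eps$ edges in $\delta(\widehat{S})$. At most $\eps t/4$ trees are not good, so each weak split of a shore of $S$ is open in at least $\eps t/4$ good trees. If such a split is open in a good tree $F$, then each of its parts is the set of terminals in some union of components of $F - \delta(\widehat{S})$. There are at most $2^{4b/\eps + 1}$ such unions. Counting pairs consisting of a pivot and a good tree in which its split is open, we find that the number of pivots is at most $t \cdot 2^{4b/\eps+1}/(\eps t/4) = p$.

\bigskip

\noindent{2.} Condition (C1) holds.

\smallskip

Let $S, S' \in \N$ cross, let $F$ be a tree in which $S$ is lonely, and let $e$ be its edge in $\delta(\widehat{S})$. Every path of $F$ from $S$ to $T \setminus S$ uses $e$. For at least one shore $Z'$ of $S'$ the edge $e$ is not in $G[\widehat{Z'}]$, and then $\{Z' \cap S, Z' \setminus S\}$ is open in $F$. There are at least $\eps t$ choices of $F$, so this split is weak for one of the two shores $Z'$. By symmetry, $\{Z \cap S', Z \setminus S'\}$ is weak for some shore $Z$ of $S$, and $Z \cap Z'$ is a common pivot.

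\bigskip

\noindent{3.} Condition (C2) holds.

\smallskip

Let $Z$ be the shore of $S_2$ which contains $K$. As in Section \ref{narrow}, we have $K \subsetneq Z$, and one of $S_1, S_3$ has a shore $Z^*$ with $Z \subseteq Z^*$ and $\widehat{Z} \subseteq \widehat{Z^*}$. The split $\{K, Z^* \setminus K\}$ is weak, and $\{K, Z \setminus K\}$ is open in every tree in which it is open.

\bigskip

\noindent{4.} Condition (C3) holds.

\smallskip

This is Lemma \ref{exclusive}.

\bigskip

\noindent Lemma \ref{main_lem} now gives at most $27p^2\eps^{-4} = 1728\,\eps^{-6}\,2^{8b/\eps}$ laminar families. \hfill$\Box$

\section{Conclusion}

The least function $f$ in Conjecture \ref{conj} satisfies
\[ \lfloor \eps^{-1} \rfloor \le f(\eps) \le 1728\,\eps^{-6} \]
for $0 < \eps \le 1$, and we have not determined the correct exponent. Of the six factors of $1/\eps$ in our bound, two come from the number of pivots, two from condition (C3), and two from averaging over the trees in Lemmas \ref{chains} and \ref{order}. The first two cannot be removed by counting pivots more carefully. Indeed, when $\eps = 1/m$, each bisection of the cycle in the introduction has $2m-2$ weak splits. On the other hand, giving weight $1/(\eps t)$ to the lonely sets of each tree covers the narrow sets fractionally by laminar families of total weight $1/\eps$. So the fractional form of the problem has a linear answer, and it would be interesting to know whether more than a constant factor must be lost in rounding it.

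\end{document}
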